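\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\phi}{\varphi}

\title{Two $2$-packings suffice: the packing $(1,1,2,2)$ theorem\\ for lists and for every maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Kostochka and Liu proved that the subdivision of a subcubic graph has packing chromatic number at most $8$. The sharp bound $5$ follows from a theorem of Hou, Liu and Wang: every connected subcubic graph other than the Petersen graph can be partitioned into two independent sets and two $2$-packings. We strengthen that theorem in two directions. For every $\Delta\ge3$, every connected graph of maximum degree $\Delta$ other than the Petersen graph can be partitioned into $\Delta-1$ independent sets and two $2$-packings, and this remains true when the colors must be chosen from arbitrary lists. The number two is optimal. For $\Delta\ge4$ the best previous bound was $\Delta$, and the list version is new already for subcubic graphs.
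\end{abstract}

\section{Introduction}

Graphs are finite and simple. An \emph{$r$-packing} is a set of vertices with pairwise distances greater than $r$. An \emph{$(s_1,\dots,s_k)$-coloring} is a partition of the vertex set into an $s_1$-packing, \dots, an $s_k$-packing; exponents denote repeated entries. The packing chromatic number $\chi_p(G)$ is the least $k$ such that $G$ is $(1,2,\dots,k)$-colorable. Let $D(G)$ be obtained from $G$ by subdividing every edge once. Gastineau and Togni~\cite{GT} observed that an $(s_1,\dots,s_k)$-coloring of $G$ gives a $(1,2s_1+1,\dots,2s_k+1)$-coloring of $D(G)$.

\paragraph{Previous results.}
For subcubic $G$, Balogh, Kostochka and Liu~\cite{BKL} proved $\chi_p(D(G))\le8$. Liu, Zhang and Zhang~\cite{LZZ} lowered the bound to $6$, and El Zein and Mortada~\cite{EM} obtained $5$ for connected non-regular $G$. In 2026, Hou, Liu and Wang~\cite{HLW} proved that
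\begin{quote}
\emph{every connected subcubic graph except the Petersen graph is $(1,1,2,2)$-colorable.}
\end{quote}
The subdivided Petersen graph was handled in~\cite{BKRW}, so $\chi_p(D(G))\le5$ for all subcubic $G$, as asked in~\cite{GT} and conjectured in~\cite{BKRW}. For general maximum degree $\Delta$, the best result we know is due to Mortada and Togni~\cite{MT}: such graphs are $(1^{\Delta-1},2^{\Delta})$-colorable.

\paragraph{New results.}
The number $5$ cannot be lowered, since $\chi_p(D(K_4))=5$~\cite{BKR}. We strengthen the theorem from which it follows. Call two distinct vertices \emph{close} if their distance in $G$ is at most $2$, and let $G^2$ be the graph joining close vertices.

\begin{thm}\label{main}
Let $\Delta\ge3$ and let $G$ have maximum degree at most $\Delta$. If $\Delta=3$, assume that no component of $G$ is the Petersen graph. Let $L$ assign to each vertex a list of $\Delta-1$ colors. Then among the smallest sets $X$ for which $G-X$ is properly $L$-colorable, there is one such that $G^2[X]$ is a forest.
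\end{thm}

Say that a color has \emph{range $r$} if its color class is required to be an $r$-packing. Forests are $2$-choosable, so Theorem~\ref{main} gives the following.

\begin{cor}\label{cor}
Let $G$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(i)] $G$ is $(1^{\Delta-1},2,2)$-colorable, and $D(G)$ is $(1,3^{\Delta-1},5,5)$-colorable.
\item[(ii)] If each vertex of $G$ has its own list of $\Delta-1$ colors of range $1$ and two colors of range $2$, then $G$ can be colored from these lists.
\end{enumerate}
\end{cor}

For $\Delta\ge4$, part (i) reduces the number of $2$-packings in~\cite{MT} from $\Delta$ to $2$. Part (ii) is new for every $\Delta\ge 3$. It does not follow from (i) even for $\Delta=3$, since bipartite subcubic graphs such as $K_{3,3}$ need not be $2$-choosable. The case of Theorem~\ref{main} with $\Delta=3$ and all lists equal is due to Hou, Liu and Wang, whose argument also works with a smallest $X$ and removes the cycles of $G^2[X]$. Our proof covers that case without using their theorem.

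The number two is optimal for every $\Delta$, even for arbitrarily large connected graphs. Take a connected $\Delta$-regular graph and replace each vertex by a copy of $K_\Delta$, with one outside edge at each vertex of the copy. In a $(1^{\Delta-1},2)$-coloring, every copy would contain a vertex of the $2$-packing. But such a vertex is close to all vertices of a neighboring copy.

\paragraph{Method.}
The extremal choice in Section~\ref{s:opt} is that of~\cite{LZZ,HLW}, and the lemmas of that section extend structural lemmas of those papers to lists and to all degrees. We then give each movable uncolored vertex at least $\Delta-1$ locations that can be chosen independently of the others. Obstructions are removed by merging these sets of locations, in the spirit of Edmonds' blossom shrinking~\cite{E}. Hall's theorem finishes the proof.

\section{Optimal colorings}\label{s:opt}

Fix $G$, $\Delta$ and $L$ as in Theorem~\ref{main}. In the proof, a \emph{coloring} is a proper $L$-coloring of an induced subgraph, and the uncolored vertices are its \emph{holes}. A coloring is \emph{minimum} if it has the fewest holes. It is \emph{optimal} if, subject to this, it has the most edges with both ends holes. A \emph{conflict cycle} is a cycle of $G^2$ consisting of holes. We must find a minimum coloring with no conflict cycle. We write $N[A]$ for the closed neighborhood of a set $A$.

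In a minimum coloring, every color of $L(x)$ appears on a neighbor of each hole $x$. So $x$ is adjacent to at most one hole. Two adjacent holes form a \emph{pair}, and the other holes are \emph{singles}. A neighbor $w$ of a hole $x$ is \emph{free for $x$} if its color lies in $L(x)$ and appears on no other neighbor of $x$. In that case we may \emph{slide $x$ to $w$}: give $x$ the color of $w$ and uncolor $w$. The result is again minimum. Optimal colorings have the following properties.

\begin{itemize}
\item[(F1)] A paired hole has degree $\Delta$, and all its colored neighbors are free for it. A single $x$ has at least $\Delta-2$ free neighbors and at most two non-free ones. If it has two non-free neighbors, they have the same color, which lies in $L(x)$; we call them the \emph{twins} of $x$.
\item[(F2)] If $w$ is free for $x$, then $w$ is adjacent to at most one other hole, and $w$ is not free for another hole nonadjacent to $x$. In particular, holes of different pairs are not close.
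\item[(F3)] If $w$ is free for a single $x$, then $w$ is adjacent to no other hole. Sliding $x$ to $w$ gives an optimal coloring in which $w$ is a single.
\end{itemize}

Property (F1) follows by counting neighbors. For (F2), note that $w$ is a hole after the slide, and so has at most one hole neighbor. If $w$ were free for two nonadjacent holes, we could give both of them its color and uncolor $w$. For (F3), the slide destroys no edge between holes, so by optimality it creates none.

A \emph{hub} is a vertex adjacent to at least three holes.

\begin{lemma}\label{hub}
In an optimal coloring, let $x$ be a hole adjacent to a hub $w$. Then $x$ is a single, and no neighbor of $x$ other than $w$ is adjacent to another hole.
\end{lemma}

\begin{proof}
The hub is colored, and by (F2) it is not free for $x$. So $x$ is a single. Suppose that a neighbor $t\ne w$ of $x$ is adjacent to another hole. By (F3), $w$ and $t$ are the twins of $x$. Uncolor both and give their color to $x$. Now $w$ has at most $\Delta-2$ colored neighbors, so it can be colored again. The hole $x$ has been replaced by $t$, which creates an edge between holes. This contradicts optimality.
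\end{proof}

A \emph{ring} of an optimal coloring is a cycle $Z$ of $G$, of length at least $4$, with exactly $\lfloor |Z|/2\rfloor$ colored vertices, all of one color $c$. An odd ring contains exactly one pair. Every other hole of a ring is a single whose twins lie on the ring. A \emph{rotation} of $Z$ gives color $c$ to any maximum independent set of the cycle $Z$ and leaves the rest of $Z$ uncolored. A ring of length $5$ is a \emph{pentagon}.

\begin{lemma}\label{ring}
Let $Z$ be a ring with color $c$.
\begin{enumerate}
\item[(a)] $Z$ is induced, $c$ lies in the list of every vertex of $Z$, and no vertex of color $c$ outside $Z$ has a neighbor on $Z$.
\item[(b)] Every rotation is an optimal coloring. In each rotation, every neighbor outside $Z$ of a hole of $Z$ is free for that hole.
\item[(c)] No hole outside $Z$ is close to a vertex of $Z$.
\item[(d)] Let $z,z'\in Z$ be distinct and nonadjacent. If both are holes, or both are colored, or $|Z|$ is odd, then they have no common neighbor outside $Z$.
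\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (F1), and it shows that rotations are minimum colorings. All rotations have the same number of edges between holes inside $Z$, and initially no such edge leaves $Z$. Any vertex of $Z$ can be made a hole. So by optimality no hole outside $Z$ has a neighbor on $Z$, and all rotations are optimal. The rest of (b) follows from (F1).

Any vertex of $Z$ is a single in some rotation, so (c) follows from (b) and (F3). In (d), some rotation makes both $z$ and $z'$ holes. For odd $|Z|$ this holds because $Z-z-z'$ is bipartite and has $|Z|-2$ vertices. Now apply (b) and (F2).
\end{proof}

\begin{lemma}\label{cycles}
An optimal coloring with a conflict cycle has a hub or a ring with at least three holes. A single that is close to both holes of a pair lies on a pentagon.
\end{lemma}

\begin{proof}
Suppose there is a conflict cycle but no hub. Join consecutive nonadjacent holes of the cycle through common neighbors. These neighbors are colored and distinct. By (F3), the two neighbors used at a single are its twins. So if the cycle consists of singles, we obtain an even ring.

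Otherwise the cycle contains a paired hole, and by (F2) it also contains a single. A maximal run of singles gives a walk $y\,w_0\,s_1\,w_1\cdots s_\ell\,w_\ell\,y'$, where $\ell\ge1$, the holes $y,y'$ are paired holes, and all $w_i$ have the same color $c$. By (F1), $y\neq y'$. If $y$ and $y'$ were nonadjacent, we could uncolor $w_0,\dots,w_\ell$ and give $c$ to $y,s_1,\dots,s_\ell,y'$, reducing the number of holes. So $yy'$ is an edge, and we obtain an odd ring.

For the last statement, choose a common neighbor of the single with each hole of the pair. These are distinct by Lemma~\ref{hub}, so they are the twins of the single by (F3).
\end{proof}

\section{Systems}

Fix an optimal coloring $\phi$. For $R\subseteq V(G)$, an \emph{$R$-state} is an optimal coloring that agrees with $\phi$ outside $R$, holes included. The set $R$ is \emph{active} if each of its vertices is a hole in some $R$-state. Sets $R_1,\dots,R_m$ are \emph{apart} if they are pairwise disjoint and no edge joins two of them.

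Given an $R_i$-state for each of several sets that are apart, we may \emph{combine} them: use the $i$th state on $R_i$, and $\phi$ elsewhere. Each edge meets at most one $R_i$. So the result is proper, and the changes in the numbers of holes and of edges between holes add up to zero. Thus the combination is optimal.

\begin{lemma}\label{far}
Let $R$ and $R'$ be apart, with $R'$ active. If $Z$ is a ring of an $R$-state and $Z\cap R'=\emptyset$, then no vertex of $Z$ is close to a vertex of $R'$.
\end{lemma}

\begin{proof}
For $v\in R'$, combine the $R$-state with an $R'$-state in which $v$ is a hole, and apply Lemma~\ref{ring}(c).
\end{proof}

A \emph{system} consists of an optimal coloring $\phi$, sets $R_1,\dots,R_m$ with $m\ge0$, and sets $P_i\subseteq R_i$ of \emph{ports}, satisfying (S1)--(S4) below.

\begin{itemize}
\item[(S1)] The sets $R_i$ are apart and active.
\item[(S2)] $|P_i|\ge\Delta-1$, and each $p\in P_i$ comes with an $R_i$-state $\phi_p$ in which $p$ is a single.
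\item[(S3)] If $|P_i|=2$, then one of the following holds: (a) $R_i=P_i$ and the two ports are adjacent; (b) both ports are holes in one $R_i$-state; (c) each of the two ports has at most one neighbor outside $R_i$.
\end{itemize}

Condition (S3) matters only when $\Delta=3$. A \emph{selection} $T$ consists of one port from each $P_i$, and $\phi_T$ is the combination of the states $\phi_p$ with $p\in T$.

\begin{itemize}
\item[(S4)] For every selection $T$, every conflict cycle of $\phi_T$ has at least two vertices in $T$, and each of its vertices not in $T$ belongs to a pair disjoint from $R_1\cup\dots\cup R_m$.
\end{itemize}

\section{A system exists}

Let $\phi$ be any optimal coloring, with singles $s_1,\dots,s_m$. Initially, let $R_i$ consist of $s_i$ and its free neighbors. These sets are active. They are also apart. Indeed, by (F3), no free neighbor $u$ of $s_i$ is adjacent to $s_j$ for $j\ne i$. Applying (F3) to $s_j$ after sliding $s_i$ to $u$ shows that $u$ is not adjacent to a free neighbor of $s_j$ either.

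We will enlarge the sets $R_i$, keeping them apart and active. At every stage, let $K_i$ be the union of all pentagons $Z\subseteq R_i$ that occur in $R_i$-states. By Lemmas~\ref{far} and~\ref{ring}(c),
\begin{equation}\label{K}
\text{no vertex of $K_i$ is close to a vertex of $R_j$ ($j\ne i$) or to a hole of $\phi$ outside $R_i$.}
\end{equation}
We will also maintain the following property, which holds initially:
\begin{equation}\label{inv}
\text{every hole of $\phi$ in $R_i$ other than $s_i$ lies in $K_i$.}
\end{equation}

A \emph{position} of $R_i$ is an $R_i$-state with exactly one single in $R_i$, called the \emph{token}, such that all its other holes in $R_i$ lie in $K_i$. A position is \emph{blocked} if its token lies on a pentagon, and \emph{live} otherwise.

\paragraph{Enlarging the sets.}
Suppose that the token $p$ of a position $\psi$ of $R_i$ lies on a pentagon $Z=p\,w_1y_1y_2w_2$, and let $j\neq i$. The neighbors $w_1,w_2$ of $p$ are not in $R_j$. If $y_1$ or $y_2$ were in $R_j$, it would be a hole of $\phi$. It would differ from $s_j$, which is still a single in $\psi$, and so it would lie in $K_j$, contrary to~\eqref{K}. Hence $Z\cap R_j=\emptyset$, and by Lemma~\ref{far} no vertex of $Z$ is close to $R_j$.

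Replace $R_i$ by $R_i\cup N[Z]$. The sets remain apart. They remain active, because any vertex of $N[Z]$ becomes a hole after a rotation and at most one slide. By Lemma~\ref{ring}(c), every hole added to $R_i$ lies on $Z$, and now $Z\subseteq K_i$. So~\eqref{inv} is preserved, and $\psi$ is still a blocked position.

Repeat this until no set grows. Then $N[Z]\subseteq R_i$ and $Z\subseteq K_i$ whenever $Z$ is a pentagon through the token of a position of $R_i$. For $z\in Z$ and a neighbor $v\notin Z$ of $z$, we may rotate $Z$ so that $z$ is its single, and then slide $z$ to $v$. The result is a position with token $v$. We call it the \emph{exit from $z$ to $v$}.

\begin{lemma}\label{walk}
Suppose that $R_i$ has a blocked position, and that no live position of $R_i$ has its token in $K_i$. Then some blocked position of $R_i$, with token $p$ and pentagon $Z$, has only live exits from the four vertices of $Z-p$.
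\end{lemma}

\begin{proof}
Suppose not. Then there is an infinite sequence of blocked positions $\psi_0,\psi_1,\dots$, with tokens $p_k$ and pentagons $Z_k$, in which $\psi_{k+1}$ is an exit from a vertex $z_k\in Z_k-p_k$. Step $k$ replaces the pair on $Z_k$ by a different pair on $Z_k$ and changes no other pair.

Call a pair of $\psi_k$ \emph{original} if it is a pair in each of $\psi_0,\dots,\psi_k$. There are finitely many original pairs, so there is a least $k$ for which the pair $y_1y_2$ on $Z_k$ is not original. Let $j<k$ be the last step that created this pair. Let $\psi$ be the coloring in step $j$ after the rotation and before the slide. Put $y=z_j$ and $y'=p_k$, and write
\[
Z=Z_j=y\,w_1\,y_1\,y_2\,w_2,\qquad Z'=Z_k=y'\,w_1'\,y_1\,y_2\,w_2'.
\]
Let $c$ and $c'$ be the colors of these rings.

For $j<l<k$, the holes $y_1,y_2$ lie outside $Z_l$, so they are not close to $Z_l$. Between $\psi$ and $\psi_k$, only $y$, $y'$ and vertices of these pentagons $Z_l$ change. Hence
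\begin{equation}\label{agree}
\text{$\psi$ and $\psi_k$ agree at all vertices close to $y_1$ or $y_2$, except possibly $y$ and $y'$.}
\end{equation}
Next, $y'\notin Z$. This is clear if $k=j+1$. Otherwise $y'$ is adjacent to $z_{k-1}$, so it is close to a hole of the pair that $Z_{k-1}$ has in $\psi_{k-1}$. That pair is original, so it is a pair of $\psi$ outside $Z$, and Lemma~\ref{ring}(c) gives $y'\notin Z$.

If $c=c'$, then $w_1'=w_1$ and $w_2'=w_2$ by~\eqref{agree} and (F1), and $y'$ contradicts Lemma~\ref{ring}(d). So $c\neq c'$ and $Z\cap Z'=\{y_1,y_2\}$. By Lemma~\ref{ring}(d) for $Z$ and $Z'$,
\begin{equation}\label{nonedges}
w_1'y,\quad w_2'y,\quad w_1'w_2,\quad w_2'w_1,\quad y'w_1,\quad y'w_2\quad\text{are not edges.}
\end{equation}

Let $\sigma_1$ be obtained from $\psi$ by the exit from $y_1$ to $w_1'$. It differs from $\psi$ only in that $y_1$ has color $c'$, $y_2$ has color $c$, and $w_1',w_2$ are holes. Its token $w_1'$ is in $K_i$, so it lies on a pentagon $Q_1$ of $\sigma_1$.

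We claim that $y'\in Q_1$. In a rotation of $Z'$, the vertex $w_1'$ is a single with twins $y_1,y'$. So its remaining neighbors have distinct colors in $\psi_k$, all different from $c'$. They have the same colors in $\sigma_1$, by~\eqref{agree}, \eqref{nonedges} and the fact that $Z'$ is induced. Since $y_1$ has color $c'$ in $\sigma_1$, one twin of $w_1'$ in $\sigma_1$ must be $y'$. Thus
\[
Q_1=w_1'\,y'\,h\,h'\,t_1,
\]
where $hh'$ is a pair of $\sigma_1$. The color of $Q_1$ is $d=\psi(y')$. By~\eqref{nonedges}, $h\ne w_2$, so $h$ is either $y$ or a hole of $\psi$ outside $Z$. Symmetrically, the exit $\sigma_2$ from $y_2$ to $w_2'$ has a pentagon $Q_2$ of color $d$ through $w_2'$ and $y'$.

\smallskip
\emph{Case 1: $yy'$ is not an edge.} Then $hh'$ is a pair of $\psi$ outside $Z$, and it is also a pair of $\sigma_2$. Since $h$ is adjacent to $y'$, Lemma~\ref{ring}(c) gives $Q_2=w_2'\,y'\,h\,h'\,t_2$ for some $t_2$. The hole $h'$ is not close to $Z$, so its neighbors have the same colors in $\sigma_1$ and $\sigma_2$. Only one of them has color $d$, so $t_1=t_2$. Now $w_2'$ is a common neighbor of $y'$ and $t_1$ outside $Q_1$, contrary to Lemma~\ref{ring}(d).

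\smallskip
\emph{Case 2: $yy'$ is an edge.} By Lemma~\ref{ring}(c), no hole of $\psi$ outside $Z$ is adjacent to $y'$. Therefore
\[
Q_1=w_1'\,y'\,y\,w_2\,t_1,\qquad Q_2=w_2'\,y'\,y\,w_1\,t_2 .
\]
The colors $c,c',d$ are distinct. The set $W=\{w_1,w_2,w_1',w_2'\}$ is independent: the edges $w_1w_1'$ and $w_2w_2'$ are excluded by Lemma~\ref{ring}(d) for $Q_1$ and $Q_2$, and the others by~\eqref{nonedges} and properness. By Lemma~\ref{ring}(a), $d$ lies in the list of every vertex of $W$, and the only neighbors of $W$ with color $d$ in $\psi$ are $y',t_1,t_2$. Also, sliding $y$ to $y'$ in $\psi$ makes $w_1',w_2'$ the twins of $y'$. So $y'$ has no other neighbor of color $c'$ in $\psi$.

Modify $\psi$ as follows. Uncolor $t_1$ and $t_2$, give color $d$ to $W$, give color $c$ to $y$ and $y_1$, and give color $c'$ to $y'$ and $y_2$. This is a proper coloring from the lists. It fills three holes and creates at most two, a contradiction.
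\end{proof}

\begin{prop}
A system exists.
\end{prop}

\begin{proof}
Treat each $R_i$ by the first applicable rule.
\begin{enumerate}
\item If some live position has its token in $K_i$, fix one such position and call $R_i$ \emph{settled}.
\item If $R_i$ has no blocked position, then it was never enlarged. Let $P_i=R_i$, with the positions given by $\phi$ and the slides of $s_i$. Then (S2) holds by (F1), and (S3)(a) holds if $|P_i|=2$.
\item Otherwise take $p$ and $Z$ from Lemma~\ref{walk}. Let $P_i$ be the set of tokens of the exits from $Z-p$, each with one such exit.
\end{enumerate}
In the third case, every vertex of $Z$ is paired in some rotation, so it has $\Delta-2$ neighbors outside $Z$. By Lemma~\ref{ring}(d), a vertex outside $Z$ has at most two neighbors on $Z$. Hence $|P_i|\ge2(\Delta-2)\ge\Delta-1$. If $|P_i|=2$, then $\Delta=3$ and each port has two neighbors on $Z$, so (S3)(c) holds.

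Combine the fixed positions of the settled sets with the position of one port from each other set. By~\eqref{K} and~\eqref{inv}, the holes outside $\bigcup R_i$ form pairs disjoint from $\bigcup R_i$. So the singles of the combination are exactly the $m$ tokens. Let $C$ be a conflict cycle.

If $C$ has at most one token, then by (F2) it consists of a pair and one token $p\in R_i$. By~\eqref{K}, this pair meets no $R_j$ with $j\ne i$, so it is present in the position of $p$. By Lemma~\ref{cycles} that position is blocked, a contradiction. So $C$ has at least two tokens.

By~\eqref{K}, the only hole in $R_i$ that can be close to a hole outside $R_i$ is the token, and there is no such hole if $R_i$ is settled. A cycle has no cut vertex. Hence $C$ avoids the settled sets and meets each other $R_i$ at most in its token.

Now replace $\phi$ by the combination of the fixed positions of the settled sets, combine the remaining states with it, and discard the settled sets. What remains satisfies (S1)--(S4).
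\end{proof}

\section{Proof of Theorem~\ref{main}}

Take a system with $m$ as small as possible. For a port $p\in T$, the restriction of $\phi_T$ to $N[p]$ depends only on $p$. So the free neighbors and twins of a port are well defined. Ports from different sets are nonadjacent, and by (F3) a common neighbor of two such ports is free for neither.

\paragraph{Merging.}
Let $I$ be a set of at least two indices. Call a port $p\in P_i$, $i\in I$, \emph{good for $I$} if there are ports $q_j\in P_j$ ($j\in I-i$) with the following property: for every selection $T$ containing $p$ and all the $q_j$, no conflict cycle of $\phi_T$ contains a $q_j$. Then:

\begin{itemize}
\item[(M)] There cannot be $\Delta-1$ or more good ports for $I$, unless there are exactly two and they lie in the same $P_i$.
\end{itemize}

Otherwise, replace the sets $R_i$ ($i\in I$) by their union. Take the good ports as its ports, and assign to $p$ the combination of $\phi_p$ with the states $\phi_{q_j}$. Conditions (S1) and (S2) are clear, and (S4) holds by goodness. If there are only two good ports, they come from different sets, so (S3)(b) holds. This contradicts the minimality of $m$.

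\begin{lemma}\label{three}
No vertex has neighbors in exactly three of the sets $P_i$.
\end{lemma}

\begin{proof}
Suppose that $w$ has neighbors in $P_1,P_2,P_3$ and in no other $P_i$. Put $X_i=P_i\cap N(w)$ and $I=\{1,2,3\}$. The next two steps apply with the three indices in any order.

\smallskip
\emph{Step 1: if $x_1\in X_1$, $x_2\in X_2$, and $p\in P_3$ is not close to both, then $p$ is good.}
Let $T$ be a selection containing $x_1,x_2,p$. Obtain $T'$ from $T$ by replacing $p$ with some $x_3\in X_3$. In $\phi_{T'}$ the vertex $w$ is a hub. The holes adjacent to $w$ are pairwise close singles, so by (S4) they are exactly $x_1,x_2,x_3$. By Lemma~\ref{hub}, no other hole is close to them. Hence in $\phi_T$, every hole close to $x_1$ or $x_2$ lies in $\{x_1,x_2\}\cup R_3$. By (S4), a conflict cycle meets $R_3$ at most in $p$. So a conflict cycle through $x_1$ or $x_2$ would be the triangle $p\,x_1x_2$, which is excluded.

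\smallskip
Call a port of $P_i\setminus X_i$ ($i\in I$) \emph{exceptional} if it is not good.

\smallskip
\emph{Step 2: if $P_3$ has an exceptional port, then it has only one, and $|X_1|=|X_2|=1$.}
Let $p\in P_3$ be exceptional, and fix $x_1\in X_1$ and $x_2\in X_2$. By Step~1, $p$ has a common neighbor $t_i\ne w$ with $x_i$, for $i=1,2$. Lemma~\ref{hub}, applied in $\phi_{T'}$, gives $t_1\ne t_2$. The twins of $x_i$ are $w$ and $t_i$, and the twins of $p$ are $t_1$ and $t_2$. Thus
\[
w\,x_1\,t_1\,p\,t_2\,x_2
\]
is a ring whenever $x_1,x_2,p$ are selected. A second exceptional port of $P_3$ would be adjacent to $t_1$ and $t_2$. A second member of $X_1$ or $X_2$ would be close to $p$, and so adjacent to $w$ and to one of $t_1,t_2$. Both are ruled out by Lemma~\ref{ring}(d).

\smallskip
\emph{Step 3: the case $\Delta\ge4$.}
If at most one of the three sets has an exceptional port, then at most $\Delta+1$ of their ports are not good. Otherwise $|X_i|=1$ for all $i\in I$, and at most $6$ are not good. Since $\max\{\Delta+1,6\}\le2(\Delta-1)$, at least $\Delta-1\ge3$ ports are good. This contradicts (M).

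\smallskip
\emph{Step 4: the case $\Delta=3$.}
Now $X_i=\{x_i\}$. By (M), two of the sets, say $P_2$ and $P_3$, have no good port. So $P_i=\{x_i,p_i\}$ for $i=2,3$, with $p_i$ exceptional. Step~2 gives rings
\[
Z_3=w\,x_1\,t_1\,p_3\,t_2\,x_2,\qquad Z_2=w\,x_1\,t_1\,p_2\,t_3\,x_3
\]
for the corresponding selections. Here $w,t_i$ are the twins of $x_i$, and $t_1,t_2,t_3$ are distinct by Lemma~\ref{hub}.

For $P_3$, condition (S3)(c) fails because $t_1,t_2\notin R_3$. Condition (S3)(b) also fails: combining such a state with $\phi_{x_1}$ and $\phi_{x_2}$ would make $w$ a hub while $t_1$ is adjacent to the holes $x_1$ and $p_3$, contrary to Lemma~\ref{hub}. The same holds for $P_2$. Hence $R_i=\{x_i,p_i\}$ and $x_ip_i\in E(G)$ for $i=2,3$.

Combine $\phi_{x_1},\phi_{x_2},\phi_{x_3}$, and let $c$ be the common color of $w,t_1,t_2,t_3$. Uncolor $t_2$ and $t_3$, give color $c$ to $x_2$ and $x_3$, and give $w$ the other color of its list. The resulting coloring $\phi'$ has the same number of holes and loses no edge between holes, so it is optimal. Put $S=\{x_1,t_2,t_3\}$.

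The independent set $S$ is not a triangle of $G^2$. Otherwise the third neighbor $p_1$ of $x_1$ would be adjacent to $t_2$ and $t_3$, because $N(w)=\{x_1,x_2,x_3\}$ and $N(t_1)=\{x_1,p_2,p_3\}$. The ten vertices $w,x_i,t_i,p_i$ would be distinct, and the edges $wx_i$, $x_it_i$, $x_ip_i$ and $p_it_j$ ($i\ne j$) would form a Petersen component.

By Lemma~\ref{far}, the set $R_1\cup R_2\cup R_3\cup Z_2\cup Z_3$ is apart from every $R_j$ with $j>3$. So $\phi'$ can be combined with the states of these $R_j$. Let $T$ be a selection containing $x_1,x_2,x_3$. The corresponding combination with $\phi'$ has the holes of $\phi_T$, with $x_2,x_3$ replaced by $t_2,t_3$. For $i=2,3$, a hole of $\phi_T$ other than $x_1,x_2,x_3$ remains a hole, outside $Z_i$, when $x_i$ is replaced by $p_i$ in $T$. By Lemma~\ref{ring}(c), it is not close to $S$. So every conflict cycle of the new combination avoids $S$, and is a conflict cycle of $\phi_T$ avoiding $x_1,x_2,x_3$. Thus $\phi'$ and the sets $R_j,P_j$ with $j>3$ form a smaller system, a contradiction.
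\end{proof}

\begin{lemma}\label{norings}
No coloring $\phi_T$ has a ring with at least three holes.
\end{lemma}

\begin{proof}
Let $Z$ be such a ring. By Lemma~\ref{ring}(a,d), its holes induce a cycle in $G^2$. By (S4), its singles are ports, say $p_i\in P_i$ for $i\in I=\{1,\dots,\ell\}$, where $\ell\ge2$. Its pair, if it has one, is disjoint from all the $R_j$. That pair has no neighbor in any $R_j$ either, because $R_j$ is active and a hole has at most one hole neighbor.

We show that every $p\in P_1-p_1$ is good for $I$, with $q_j=p_j$. By symmetry, this gives at least $\Delta-2$ good ports in each of $P_1,\dots,P_\ell$, contrary to (M).

Let $A$ be the set of holes of $Z$ other than $p_1$. It induces a path in $G^2$. The set $N[A]$ contains $Z-p_1$, and it is disjoint from $R_1$ and from all $R_j$ with $j>\ell$. In particular, $p\notin Z$. Let $T'$ be any selection containing $p,p_2,\dots,p_\ell$. Then $\phi_{T'}$ agrees with $\phi_T$ on $N[A]$, and replacing $p$ by $p_1$ in $T'$ makes $Z$ a ring again. By Lemma~\ref{ring}(c), every hole of $\phi_{T'}$ close to a vertex of $A$ lies in $A\cup R_1$.

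Suppose that a conflict cycle $C$ of $\phi_{T'}$ meets $A$. By (S4), $C\cap R_1\subseteq\{p\}$, so $C-p\subseteq A$. Since $A$ induces a path, $C$ contains $p$, whose neighbors $a,a'$ on $C$ lie in $A$. They are not both paired, since then $C$ would be a triangle with only one vertex in $T'$. Say $a$ is a single.

Let $t$ be a common neighbor of $p$ and $a$, and let $t'$ be one of $p$ and $a'$. By (F3), $t$ is a twin of $a$, so $t\in Z$. Neither $t$ nor $t'$ is free for $p$, so they have the same color. Hence $t'\in Z$ by Lemma~\ref{ring}(a), and then $t=t'$ by Lemma~\ref{ring}(d). So $t$ is a hub of $\phi_{T'}$, and $a,a'$ are both singles and therefore ports.

By Lemma~\ref{three}, $t$ has neighbors in at least two sets $P_k$ other than those containing $a$ and $a'$. Let $t,a,t^*,a^*$ be consecutive on $Z$, and choose one of these two indices $k$ with $a^*\notin R_k$. In $T$, replace the port from $P_k$ by one adjacent to $t$. Then $t$ is a hub, while $t^*\ne t$ is adjacent to the holes $a$ and $a^*$. This contradicts Lemma~\ref{hub}.
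\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a vertex \emph{heavy} if it has neighbors in at least three of the sets $P_i$. By Lemma~\ref{three}, it then has neighbors in at least four.

Each port has at most one heavy neighbor. Indeed, suppose that $p\in P_i$ has distinct heavy neighbors $w,w'$. Select $p$, a neighbor of $w'$ from some $P_j$ with $j\ne i$, and neighbors of $w$ from two further sets. This contradicts Lemma~\ref{hub}.

If $P_i$ has a port with no heavy neighbor, select that port. For any set $J$ of the remaining indices, $\bigcup_{i\in J}P_i$ has at least $(\Delta-1)|J|$ ports, each with a heavy neighbor. So together they have at least $(\Delta-1)|J|/\Delta\ge|J|/2$ heavy neighbors. Apply Hall's theorem with two copies of each heavy vertex. It assigns to each remaining index $i$ a heavy vertex with a neighbor in $P_i$, using no heavy vertex more than twice. Select such a neighbor from $P_i$.

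In the resulting selection $T$, no vertex has three neighbors in $T$. The holes adjacent to a hub are pairwise close singles, and so would lie in $T$ by (S4). Hence $\phi_T$ has no hub. By Lemmas~\ref{norings} and~\ref{cycles}, it has no conflict cycle. Its set of holes is the required set $X$.
\end{proof}

\section{Limits of the result}

Corollary~\ref{cor}(i) extends the subdivision theorem to all degrees by repeating the entry $3$. A literal extension of the boundedness of $\chi_p(D(G))$ to all degrees is impossible.

\begin{prop}
For each $\Delta\ge27$, $\chi_p(D(G))$ is unbounded on $\Delta$-regular graphs $G$.
\end{prop}

\begin{proof}
Fix $k$. By Bollob\'as~\cite{B}, there is a $\Delta$-regular graph $G$ of girth greater than $k$ whose independence ratio is less than $2\ln\Delta/\Delta<1/4$. Let $n=|V(G)|$, and suppose that $D(G)$ has a $(1,2,\dots,k)$-coloring.

For $4\le i\le k$, a subset of $V(G)$ that is an $i$-packing of $D(G)$ has disjoint balls of radius $\lfloor i/4\rfloor$ in $G$. So it has at most $n(\Delta-1)^{-\lfloor i/4\rfloor}$ vertices. Summing, at most $4n/(\Delta-2)$ vertices of $G$ have a color at least $4$. Choosing one end of each edge whose subdivision vertex has color $i\ge6$ gives an $(i-2)$-packing of $D(G)$, so the same bound holds for the number of these edges over all $i\ge6$. Each of the colors $2,\dots,5$ appears on at most $n/2$ subdivision vertices.

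Thus at most $3n$ subdivision vertices have a color other than $1$, and so at most $6n/\Delta$ vertices of $G$ have color $1$. Colors $2$ and $3$ form independent sets of $G$. Altogether $n\le 6n/\Delta+n/2+4n/(\Delta-2)<n$, a contradiction.
\end{proof}

We do not settle whether $\chi_p(D(G))$ is bounded for $\Delta=4$. Nor do we settle the question of Gastineau and Togni~\cite{GT} whether every connected subcubic graph except the Petersen graph is $(1,1,2,3)$-colorable.

\end{document}
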